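# Fourier approximation of the statistical properties of Anosov, Lorenz and logistic dynamics in polynomial time

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the statistical properties of three standard models of chaos can be computed to $p$ binary digits in time polynomial in $p$. For the classical Lorenz equations this holds for the SRB mean and the central limit variance of every polynomial observable. The same is true for Lebesgue almost every logistic map, which answers a question of Rojas and Yampolsky. For analytic Anosov diffeomorphisms of tori we also obtain the whole large deviation rate function, and we show that a change of kernel makes the Fourier scheme of Crimmins and Froyland converge exponentially. The Lorenz and logistic results follow from a finite-time statement that requires no mixing: ensemble averages at time $t$ are computable in time polynomial in both $t$ and $p$.

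## 1 Introduction

We ask how much computation is needed to determine a statistical property of a chaotic system to $p$ binary digits. The properties we have in mind are the mean $\mu(g)$ of an observable $g$ under the Sinai–Ruelle–Bowen (SRB) measure $\mu$, the variance $\sigma^2(g)$ in the central limit theorem, and the large deviation rate function. Averaging along an orbit takes about $4^p$ steps. A method whose error is a power of a mesh size also has cost exponential in $p$. Our aim is polynomial cost, for systems that need not be uniformly hyperbolic.

For Anosov maps of tori, Crimmins and Froyland [11] approximate the twisted transfer operator in a Fourier basis and prove that the resulting estimates converge. Their Fejér scheme requires nearly constant stable directions, and they give no complexity bound. Faster methods are known in special settings. Spectral discretisations converge exponentially for analytic expanding maps in one dimension [26] and for analytic Anosov maps close to linear ones [12]. Periodic orbit expansions [20] converge very quickly in the period, but their known cost bounds are superpolynomial in $p$. Rugh's operators [24] describe general analytic hyperbolic surface maps, starting from a Markov partition. Polynomial bounds are also available once a fixed amount of analytic noise is added [9].

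Much less is known beyond uniform hyperbolicity. Computability of physical measures is studied in [14], and is proved for geometric Lorenz attractors in [19] without a polynomial bound. Certified computations for Lorenz-like maps use Ulam's method [15]. Rojas and Yampolsky [23] construct logistic maps whose physical measure is not computable at all, and ask for the typical complexity in that family.

Here we prove that the following quantities are computable in polynomial time.

1. The mean and variance of every polynomial observable of the classical Lorenz equations (Theorem 5.2).
2. The same quantities for almost every logistic map, given access to the digits of the parameter (Theorem 6.1).
3. The mean, variance and rate function of every analytic Anosov map of a torus, for an analytic observable, provided that both can be evaluated in polynomial time (Theorem 3.1).

To our knowledge no polynomial bound was known in the first two cases, and no exponentially convergent Fourier scheme was known in the generality of the third.

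The proofs rest on one observation. A discarded Fourier mode can affect the answer only if it was created from low frequencies and later returns to them, and hyperbolicity prevents it from doing both. This picture is familiar from the microlocal theory of resonances [13]. We use it only over finite times, where even exponential losses are affordable. We therefore need no spectral estimate for the truncated operator.

Equilibria and critical points require a further step. Near them we use smaller boxes, and we follow each box without subdividing it until its relative size has grown. Only polynomially many boxes are then needed. This step is related to the binding periods of Benedicks and Carleson [8] and to Liao's scaled Poincaré flow (see [16]).

These are complexity results. We have not optimised the exponents or implemented the algorithms. Each algorithm contains finitely many constants that depend on the system, such as a bound on its mixing rate.

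Section 2 fixes conventions and reduces long-time statistics to finite-time integrals. Section 3 treats Anosov maps. Section 4 proves an abstract truncation theorem, which we apply to flows in Section 5 and to logistic maps in Section 6. Three geometric lemmas are proved in Appendix A.

## 2 Polynomial-time computation of statistical properties

A quantity is *computable in polynomial time* if a deterministic Turing machine outputs a rational number within $2^{-p}$ of it, in a number of steps polynomial in $p$ and in any other parameters that we name. For a function this refers to its values at rational points, with the length of the point as a parameter. The system and its dimension $d$ are fixed, and $C,c>0$ denote constants that may depend on them. Unless stated otherwise, $|\cdot|$ is the maximum norm.

Some restriction on observables is necessary. For a linear toral automorphism $\mu(g)=\int g\,dx$, and integrating polynomial-time $\mathcal C^\infty$ functions is already as hard as unary counting problems [21].

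### 2.1 Regular functions

Let $Q=[-1,1]^d$ and $Q^+=\{w\in\mathbb C^d:|w|\le2\}$. We call a smooth function $u$ on $\mathbb R^d$ *$(A,B)$-regular* if
$$|\partial_v^ju|\le A(Bj^2)^j\qquad\text{for all } j\ge0,\ |v|\le1 .$$
By Leibniz's rule, a product of $(A_i,B_i)$-regular functions is $(\prod A_i,\sum B_i)$-regular. If $u$ is $(A,B)$-regular and supported in $Q$, then by Cauchy's estimate its product with a holomorphic function bounded by $A'$ on $Q^+$ is $(AA',B+1)$-regular.

Let $h(x)=(1+e^{1/x-1/(1-x)})^{-1}$ on $(0,1)$, extended by $0$ to the left and $1$ to the right. Put $\chi(w)=\prod_i(h(w_i+1)-h(w_i))$. This function is Gevrey of order two, and hence $(1,C)$-regular. It is supported in $Q$, is computable in polynomial time, and satisfies $\sum_{k\in\mathbb Z^d}\chi(w-k)=1$.

An *ensemble* is a compactly supported, $(C,C)$-regular probability density that is computable in polynomial time. Rational translates and dilates of $\chi$, normalised, are examples.

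**Lemma 2.1.** *If $u$ is $(A,B)$-regular and supported in $Q$, then $\int u$ can be computed to within $2^{-p}$ from a number of values of $u$ that is polynomial in $p$, $\log A$ and $B$.*

*Proof.* By Poisson summation, the Riemann sum of mesh $1/M$ has error $\sum_{k\ne0}\hat u(Mk)$. For $j>d$, integration by parts bounds this by $CA(Bj^2/M)^j$. Take $j\ge p+\log_2(CA)$ and $M\ge2Bj^2$. ∎

### 2.2 From finite times to the SRB measure

Let $\Phi_u$ be a polynomial flow, or the iterates of a polynomial map, with a compact forward invariant set $U\subset\mathbb R^d$. For maps, $\int_s^t du$ means the sum over integers $s\le u<t$. Fix a complex ball $\mathbb B$ containing the $1$-neighbourhood of $U$.

In this setting an *observable* is a polynomial $g$ with rational coefficients. Its *size* is its degree plus the bit length of its coefficients. It is *normalised* if $|g|\le1$ on $\mathbb B$, which can be arranged by dividing by $2^{C\,\mathrm{size}(g)}$. For an ensemble $\rho$ supported in $U$ and integers $0\le s\le t$, define
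$$Z(s,t;g)=\int\rho(x)\exp\Big(\int_s^tg(\Phi_ux)\,du\Big)dx. \tag{2.1}$$

**Hypothesis 2.2.** There are an integer $q\ge1$ and a $\Phi_q$-invariant probability $\nu$ on $U$ such that, for all Lipschitz $\varphi,\psi$ and all $n\ge0$,
$$\Big|\int\varphi\circ\Phi_{qn}\,\rho\,dx-\nu(\varphi)\Big|\le Ce^{-cn}\|\varphi\|_{\rm Lip},$$
$$|\nu(\varphi\cdot\psi\circ\Phi_{qn})-\nu(\varphi)\nu(\psi)|\le Ce^{-cn}\|\varphi\|_{\rm Lip}\|\psi\|_{\rm Lip}.$$

Write $g_n=\int_0^{qn}g\circ\Phi_u\,du$. The physical measure $\mu$ is the average of the images of $\nu$ over one period. Thus $\mu(g)=\nu(g_1)/q$ and $\sigma^2(g)=\lim_n\operatorname{Var}_\nu(g_n)/(qn)$.

**Proposition 2.3.** *Suppose that Hypothesis 2.2 holds, and that for normalised $g$ the integral (2.1) is computable in time polynomial in $t$, $p$ and the size of $g$. Then $\mu(g)$ and $\sigma^2(g)$ are computable in time polynomial in $p$ and the size of $g$, for every observable $g$.*

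*Proof.* We may assume that $g$ is normalised. The first two derivatives of $z\mapsto Z(qk,qk+qn;zg)$ at zero are $\int g_n^j\circ\Phi_{qk}\,\rho\,dx$, $j=1,2$. Finite differences with exponentially small step compute them in polynomial time. Since $\|g_n^j\|_{\rm Lip}\le e^{Cn}$, they equal $\nu(g_n^j)+O(e^{Cn-ck})$. Moreover,
$$\operatorname{Var}_\nu(g_{n+1})-\operatorname{Var}_\nu(g_n)=\sum_{|j|\le n}\operatorname{Cov}_\nu(g_1,g_1\circ\Phi_{q|j|})=q\sigma^2(g)+O(e^{-cn}).$$
It suffices to take $n$ and $k$ to be suitable multiples of $p$. ∎

## 3 An exponentially convergent Fourier scheme for Anosov maps

Let $T$ be a real-analytic Anosov diffeomorphism of $\mathbb T^d$, and let $g:\mathbb T^d\to\mathbb R$ be real-analytic. In this section constants may depend on $g$. Put
$$Z_n(z)=\int\exp\Big(z\sum_{j<n}g(T^jx)\Big)dx .$$

We use the following standard consequences of the spectral gap of the twisted transfer operator [18, 7]. The limit $\Lambda(z)=\lim n^{-1}\log Z_n(z)$ is analytic on $\mathbb R$, with $\Lambda'(0)=\mu(g)$ and $\Lambda''(0)=\sigma^2(g)$. Either $\Lambda$ is affine or $\Lambda''>0$ everywhere. The rate function is $I(\tau)=\sup_z(\tau z-\Lambda(z))$. Every compact interval has a complex neighbourhood on which
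$$Z_n(z)=e^{n\Lambda(z)}\big(\alpha(z)+O(\theta^n)\big), \tag{3.1}$$
where $\theta<1$ and $|\alpha|$ is bounded away from zero.

Let $D_M(y)=\sin((2M+1)\pi y)/\sin\pi y$, and define
$$\mathcal K_N(y)=\cos^{2N}(\pi y)\,\frac1N\sum_{M=N}^{2N-1}D_M(y).$$
The average is the de la Vallée Poussin kernel, which has $L^1$ norm at most $3$. Localising such a kernel by a window is a standard device for spectral filters [17]. On $\mathbb T^d$ we write $\mathcal K_N$ for the product over the coordinates. Using it in place of the Fejér kernel of [11] gives the matrix
$$L_N(z)_{jk}=\widehat{\mathcal K}_N(j)\int e^{zg(x)}e^{2\pi i(k\cdot x-j\cdot Tx)}dx,\qquad |j|,|k|<3N .$$
Set $Z_{n,N}(z)=(L_N(z)^n)_{00}$.

**Theorem 3.1.**

1. *For every $z_0>0$ there are $C,c>0$ such that $|Z_{n,N}(z)-Z_n(z)|\le C^ne^{-cN}$ for all $n,N\ge1$ and all complex $|z|\le z_0$.*
2. *Let $J$ be a compact interval, let $\gamma>0$ be sufficiently small, and put $n=\lceil\gamma N\rceil$. Then $Z_{n+1,N}/Z_{n,N}=e^{\Lambda}+O(e^{-cN})$ uniformly on a complex neighbourhood of $J$.*
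3. *If $T$ and $g$ are computable in polynomial time, then so are $\mu(g)$, $\sigma^2(g)$, and $I(\tau)$ for every rational $\tau$ in the interior of $\Lambda'(\mathbb R)$.*

We prove the theorem by way of two lemmas. For $y=(y_1,\dots,y_n)\in(\mathbb T^d)^n$ define
$$F(y)=\int\exp\Big(z\sum_{j<n}g(x_j)\Big)dx_0,\qquad x_j=Tx_{j-1}+y_j .$$
Then $F(0)=Z_n(z)$. Since $L_N(z)$ represents the twisted transfer operator followed by convolution with $\mathcal K_N$,
$$Z_{n,N}(z)=\int F(y)\prod_{j=1}^n\mathcal K_N(y_j)\,dy. \tag{3.2}$$

**Lemma 3.2.** *There is $\delta>0$, independent of $n$, such that $F$ extends holomorphically to $\{y\in\mathbb C^{dn}:|y|\le\delta\}$, with $|F|\le C^n$ for $|z|\le z_0$.*

*Proof.* Fix $x\in\mathbb T^d$ and now write $x_j=T^jx$. Consider the operator
$$\mathcal D(v_0,\dots,v_n)=(v_j-DT(x_{j-1})v_{j-1})_{j=1}^n .$$
With $\Pi^s,\Pi^u$ the hyperbolic projections, $\mathcal D$ has the right inverse
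$$y\mapsto\Big(\sum_{i\le j}DT^{j-i}(x_i)\Pi^sy_i-\sum_{i>j}DT^{j-i}(x_i)\Pi^uy_i\Big)_{j=0}^n,$$
whose norm is bounded independently of $n$. Truncate these sums at a large fixed value of $|i-j|$, and replace the projections by smooth approximations. This gives an operator $G$, smooth in $x$, with
$$\|G\|\le C,\qquad\|\mathcal DG-\mathrm{Id}\|\le\tfrac14,\qquad\|\partial_xG\|\le C^n .$$

We seek $v=G\zeta$ satisfying $x_j+v_j=T(x_{j-1}+v_{j-1})+y_j$. This is the equation
$$\zeta=y+(\mathrm{Id}-\mathcal DG)\zeta+\mathcal N(G\zeta),$$
where $\mathcal N$ is the quadratic Taylor remainder of $T$. For small $\delta$ and $|y|\le\delta$, the right side is a $\frac12$-contraction of $\{|\zeta|\le2\delta\}$. The solution $v(x,y)$ is holomorphic in $y$, smooth in $x$, and real for real $y$. Differentiating the equation gives $|\partial_xv|\le C^n$.

For real $y$, the map $x\mapsto x+v_0(x,y)$ has degree one, and $x_j+v_j$ is the perturbed orbit of $x+v_0$. Therefore
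$$F(y)=\int\exp\Big(z\sum_{j<n}g(x_j+v_j)\Big)\det(\mathrm{Id}+\partial_xv_0)\,dx .$$
The right side is the required extension. ∎

**Lemma 3.3.** *Fix $0<\delta<1/4$. If $h$ is holomorphic and bounded by $1$ on $\{y\in\mathbb C:|y|\le\delta\}$, then $\int_{-\delta/2}^{\delta/2}\mathcal K_Nh\,dy=h(0)+O(e^{-cN})$.*

*Proof.* It suffices to treat $\cos^{2N}(\pi y)D_M(y)$ with $M\ge N$. Indent the path below zero and write the numerator of $D_M$ as a difference of two exponentials. Move the term containing $e^{i\pi(2M+1)y}$ to the other three sides of a rectangle of height $\eta$ in the upper half-plane. Move the other term to the mirror image of that path. The residue at zero contributes $h(0)$.

We have $|\cos\pi(x+i\eta)|^2=\cos^2\pi x+\sinh^2\pi\eta$. So the integrand is $O((e^{-\pi\eta}\cosh\pi\eta)^{2N})$ on the horizontal sides and $O((\cos^2(\pi\delta/2)+\sinh^2\pi\eta)^N)$ on the vertical sides. Both bounds decay exponentially for small fixed $\eta$. ∎

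*The proof of Theorem 3.1.* In (3.2), the region $|y|>\delta/2$ contributes at most $dn\,3^{dn}C^n\cos^{2N}(\pi\delta/2)$. On the remaining cube, replace the $dn$ integrations one at a time by evaluation at zero. By Lemmas 3.2 and 3.3, each replacement costs at most $3^{dn}C^ne^{-cN}$. This proves (1), and (2) follows from (1) and (3.1).

For (3), take $N=O(p)$. The entries of $L_N(z)$ are integrals of periodic functions that are holomorphic and bounded by $e^{CN}$ on a fixed strip. The trapezoidal rule computes them to polynomially many digits in polynomial time. Forming the $n$th power loses only polynomially many digits. Hence $\Lambda$ is computable in polynomial time on $J$, and finite differences give $\Lambda'$ and $\Lambda''$. Finally, choose $J$ to contain the solution of $\Lambda'(z)=\tau$ in its interior. Since $\Lambda''\ge c$ on $J$, bisection finds this solution and hence $I(\tau)$. ∎

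## 4 Fourier truncation on networks of local maps

We now replace a single map by many local maps, each acting at its own scale.

**Definition 4.1.** Let $\Gamma\ge2$ be an integer. A *$\Gamma$-network* is a directed graph with at most $\Gamma$ vertices, no cycles and no multiple edges, together with a set of *initial* vertices and the following data.

- **(N1)** Each vertex $a$ carries a $(2^\Gamma,\Gamma)$-regular function $u_a$ supported in $Q$.
- **(N2)** Each edge $e$ carries a holomorphic map $f_e:Q^+\to\mathbb C^d$, real at real points, with $|f_e|\le\Gamma$.
- **(N3)** For every path $e_1,\dots,e_n$ and all $y_1,\dots,y_n\in Q$, there are $v_0,\dots,v_n\in\mathbb R^d$ with $|v_j|\le\Gamma$ such that
$$|v_j-Df_{e_j}(w)v_{j-1}-y_j|\le\tfrac12\qquad\text{for all }1\le j\le n,\ w\in Q^+ .$$

Condition (N3) is a linearised shadowing property, and is the only form of hyperbolicity that we use.

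A vertex is *terminal* if it has no outgoing edge. Set $W_a=u_a$ at terminal vertices, and
$$W_a=u_a\sum_{e:a\to a'}W_{a'}\circ f_e \tag{4.1}$$
at the others. The *value* of the network is $\sum_{a\text{ initial}}\int W_a$. It is a sum over paths, of which there may be exponentially many.

Put $P=\Gamma+2$, and let $\Pi_N$ be the Fourier partial sum of period $P$ over frequencies $|k|\le N$. The *truncated value* is obtained by inserting $\Pi_N$ before each $W_{a'}$ in (4.1).

**Theorem 4.2.** *Let $K=2p+6d\Gamma^2$ and $N\ge(2\Gamma^4K^3)^2$. Then the value and the truncated value differ by at most $2^{-p}$. If the graph can be listed, and the functions $u_a,f_e$ evaluated, in polynomial time, then the value is computable in time polynomial in $\Gamma$ and $p$.*

*Proof.* Each $W_{a'}$ is supported in $Q$, and $|f_e|\le P-2$. So $W_{a'}$ agrees with its periodisation on $f_e(Q)$, and we may replace it in (4.1) by its Fourier series.

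Fix a path $a_0,\dots,a_n$ from an initial to a terminal vertex, with edges $e_1,\dots,e_n$. Then $n+1\le\Gamma$. The path contributes the iterated sum, over $k=(k_1,\dots,k_n)\in\mathbb Z^{dn}$, of
$$\mathcal I(k)=P^{-dn}\int_{Q^{n+1}}\mathcal U e^{i\phi}\,dw,$$
where
$$\mathcal U=\prod_{j=0}^nu_{a_j}(w_j),\qquad\phi=\frac{2\pi}P\sum_{j=1}^nk_j\cdot(f_{e_j}(w_{j-1})-w_j).$$
Truncation retains exactly the terms with $|k|\le N$.

Let $k\ne0$, and let $y_j$ be the vector of signs of the entries of $k_j$. Take $v=(v_0,\dots,v_n)$ from (N3). On $(Q^+)^{n+1}$ we have
$$|\partial_v\phi|=\frac{2\pi}P\Big|\sum_jk_j\cdot(v_j-Df_{e_j}(w_{j-1})v_{j-1})\Big|\ge\frac\pi P\|k\|_1\ge\frac{|k|}\Gamma .$$
Put $h=1/\partial_v\phi$. We apply Cauchy's estimate on discs of radius $1/\Gamma$ to $h$, and the product rule for regular functions to $\mathcal U$. For $j\le K$ this gives, on $Q^{n+1}$,
$$|\partial_v^jh|\le\frac\Gamma{|k|}(\Gamma^3K^2)^j,\qquad|\partial_v^j\mathcal U|\le2^{\Gamma^2}(\Gamma^3K^2)^j .$$

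Integrate by parts $K$ times in the constant direction $v$. This produces at most $(K+1)!\le(2K)^K$ terms. Each has $K$ factors derived from $h$, one factor derived from $\mathcal U$, and $K$ derivatives in total. Therefore
$$|\mathcal I(k)|\le2^{d+\Gamma^2}\Big(\frac{2\Gamma^4K^3}{|k|}\Big)^K .$$
For $|k|=R>N$ this is at most $2^{d+\Gamma^2}R^{-K/2}$, and there are at most $R^{2d\Gamma}$ such $k$. In particular the sum converges absolutely. A path is determined by its set of vertices, so there are at most $2^\Gamma$ paths. The total error is at most
$$2^{\Gamma+d+\Gamma^2}\sum_{R>N}R^{2d\Gamma-K/2}\le2^{\Gamma+d+\Gamma^2+1+2d\Gamma-K/2}\le2^{-p}.$$

It remains to compute the truncated value. In Fourier coefficients, the truncated recursion multiplies by matrices with entries
$$P^{-d}\int u_a(w)e^{2\pi i(k\cdot f_e(w)-l\cdot w)/P}dw,\qquad|k|,|l|\le N .$$
There are polynomially many entries. Their integrands are $(2^\Gamma e^{CN},\Gamma+1)$-regular, so Lemma 2.1 applies to them, as it does to the coefficients at terminal vertices. The recursion has depth less than $\Gamma$, and its entries have modulus at most $2^\Gamma$. Polynomially many working digits therefore suffice. ∎

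## 5 Approximating the statistical data of Lorenz attractors

Let $X$ be a polynomial vector field on $\mathbb R^d$, $d\ge3$, with rational coefficients and flow $\Phi_u$. Let $U$ be compact, with $\Phi_u(U)\subset U$ for $u\ge0$ and $\Phi_u(U)\subset\operatorname{int}U$ for large $u$. Norms in this section are Euclidean. We make two assumptions.

- **(D1)** $DX$ is invertible at every zero of $X$ in $U$.
- **(D2)** There is a $D\Phi$-invariant bundle $E$ of codimension two over $U$ with the following property. Writing $D\Phi_j=\begin{pmatrix}S_j&B_j\\0&D_j\end{pmatrix}$ with respect to $E\oplus E^\perp$, we have $\|S_j(x)\|\,\|D_j(x)^{-1}\|\le Ce^{-\lambda j}$ for some $\lambda>0$, all $x\in U$ and all $j\ge0$.

No expansion or mixing is assumed. By [2, Propositions 3.1 and 3.2], both conditions hold near every singular-hyperbolic attracting set with two-dimensional centre-unstable bundle, with $E$ the extended stable bundle.

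**Theorem 5.1.** *Assume (D1) and (D2). Let $\rho$ be an ensemble supported in a rational cube $Q_0\subset\operatorname{int}U$ on which $X\notin E$. For normalised $g$, the integral $Z(s,t;g)$ is computable in time polynomial in $t$, $p$ and the size of $g$.*

This includes the ensemble forecast $\int g\circ\Phi_t\,\rho\,dx$, because $g\circ\Phi_t=g+\int_0^t(X\cdot\nabla g)\circ\Phi_u\,du$.

**Theorem 5.2.** *Let $\mu$ be the SRB measure of the Lorenz equations*
$$\dot x_1=10(x_2-x_1),\qquad\dot x_2=28x_1-x_2-x_1x_3,\qquad\dot x_3=x_1x_2-\tfrac83x_3 .$$
*For every observable $g$, the numbers $\mu(g)$ and $\sigma^2(g)$ are computable in time polynomial in $p$ and the size of $g$.*

By Proposition 2.3, the same conclusion holds whenever Theorem 5.1 applies and Hypothesis 2.2 is satisfied. That hypothesis is proved for an open class of singular-hyperbolic attractors in [4].

### 5.1 The rescaled flow

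Put $r(x)=|X(x)|$. When $X(x)\notin E(x)$, let $\kappa(x)$ be the length of the component of $X(x)$ in $E(x)$ divided by the length of its component in $E(x)^\perp$. The next three lemmas are proved in Appendix A.

**Lemma 5.3.** *The bundle $E$ is $\alpha$-Hölder for some $\alpha\in(0,1]$. There is $C_1$ such that $\kappa(\Phi_jx)\le Ce^{-\lambda j}\kappa(x)+C_1$ whenever $X(x)\notin E(x)$.*

Choose $\kappa_0\ge C_1+2$ so that
$$\mathcal G=\{x\in U:X(x)\notin E(x),\ \kappa(x)\le\kappa_0\}$$
contains a neighbourhood of $Q_0$. A *frame* at $x$ is a linear map $H(x):\mathbb R^d\to\mathbb R^{d-2}\times\mathbb R\times\mathbb R$ with three properties. It sends $E(x)$ isometrically to the first factor, sends $X(x)/r(x)$ to the unit vector of the second, and sends a unit normal of $E(x)\oplus\mathbb RX(x)$ to the unit vector of the third. By Lemma 5.3, frames and their inverses are uniformly bounded along forward orbits of $\mathcal G$.

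Define
$$A_j(x)=\frac{r(x)}{r(\Phi_jx)}D\Phi_j(x).$$
Let $\psi_j(x):X(x)^\perp\to X(\Phi_jx)^\perp$ be $A_j(x)$ followed by orthogonal projection, and put $b_j(x)=\|\psi_j(x)\|$.

**Lemma 5.4.** *For $x$ on a forward orbit of $\mathcal G$, and any choice of frames,*
$$H(\Phi_jx)A_j(x)H(x)^{-1}=\begin{pmatrix}\Sigma_j&0&*\\0&1&*\\0&0&\beta_j\end{pmatrix}, \tag{5.1}$$
*where $\|\Sigma_j\|\le Ce^{-\lambda j}$ and $C^{-1}|\beta_j|\le b_j(x)\le C|\beta_j|$.*

**Lemma 5.5.** *For every $L'$ there are $C,c>0$ with the following property. Suppose that $x\in\mathcal G$, $m\ge1$, and $b_j(x)\le L'$ for $0\le j\le m$. Then for complex $|\xi|\le c/m$ and $0\le u\le m$, the point $\Phi_u(x+r(x)\xi)$ is defined, is holomorphic in $\xi$, and satisfies*
$$|\Phi_u(x+r(x)\xi)-\Phi_ux|\le Cm|\xi|\,r(\Phi_ux).$$

The bound in Lemma 5.5 is polynomial in $m$, even though $b_j$ may become exponentially small and then recover. This happens when an orbit passes close to an equilibrium.

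### 5.2 The proof of Theorem 5.1

We express $Z(s,t;g)$ exactly as the value of a network of size polynomial in $t\ge1$.

Choose $m_0\ge1$ so that $\Phi_{m_0}(U)\subset\operatorname{int}U$, and so that $\kappa(\Phi_mx)\le\kappa_0-1$ and $\|\Sigma_m\|\le\frac12$ for $x\in\mathcal G$ and $m\ge m_0$. Choose $L$ so that $b_m\ge L$ implies $|\beta_m|\ge2$. Decreasing $\alpha$, assume that $1/\alpha$ is an integer. Set
$$\varepsilon=c_0\,t^{-1-3/\alpha},$$
where $c_0$ is a small rational constant to be fixed last.

**Step 1: The graph.** A vertex is a triple $a=(\ell_a,x_a,i_a)$, where $\ell_a$ is a power of two, $x_a\in\ell_a\mathbb Z^d$, and $0\le i_a<t$ is an integer. It represents the box $x_a+\ell_aQ$ at time $i_a$. All vertices will satisfy
$$x_a\in\mathcal G,\qquad C^{-1}\varepsilon r(x_a)\le\ell_a\le\varepsilon r(x_a). \tag{5.2}$$
The initial vertices are the boxes at time zero that meet $Q_0$, all of one size comparable to $\varepsilon$.

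Given $a$, compute numbers $\tilde b_j$ within $1$ of $b_j(x_a)$. Let $m=m(a)$ be the least integer in $[m_0,t-i_a)$ with $\tilde b_m\ge L+1$. If there is none, declare $a$ terminal and put $m=t-i_a$. In both cases $b_j(x_a)\le C$ for all $j\le m$, so Lemma 5.5 applies.

Suppose that $a$ is not terminal, and put $\hat x=\Phi_mx_a$. Choose a power of two $\ell'\in[\varepsilon r(\hat x)/6,\varepsilon r(\hat x)/2]$. By Lemma 5.5, the image of the box under $\Phi_m$ lies within $C_2t\ell'$ of $\hat x$, for a constant $C_2$. Compute $\hat x$ to within $\ell'$. Join $a$ to every $a'=(\ell',x_{a'},i_a+m)$ whose centre is within $(C_2t+d+1)\ell'$ of this approximation. These vertices include every box of size $\ell'$ that meets the image. They also satisfy
$$|x_{a'}-\hat x|\le C\varepsilon t\,r(\hat x). \tag{5.3}$$

By (5.3), $r(x_{a'})/r(\hat x)=1+O(\varepsilon t)$. The subspaces $E$ and the unit vectors $X/r$ at the two points differ by $O((\varepsilon t)^\alpha)$. By the choice of $m_0$, the vertex $a'$ therefore satisfies (5.2) when $c_0$ is small.

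We keep only the vertices reachable from initial ones, and now count them. Since $|\frac d{du}\log r(\Phi_ux)|\le C$, each edge satisfies $r(x_{a'})\ge e^{-Cm}r(x_a)$. Thus $r(x_a)\ge e^{-Ct}$ at every vertex, and only $O(t)$ sizes occur. By (D1), the set $\{x\in U:r(x)\le C\ell/\varepsilon\}$ is covered by a bounded number of balls of radius $O(\ell/\varepsilon)$. Each size and time therefore carries $O(\varepsilon^{-d})$ vertices, and there are $O(t^2\varepsilon^{-d})$ in all.

**Step 2: The maps and amplitudes.** For an edge $e:a\to a'$, and for any vertex $a$, define
$$f_e(w)=\frac{\Phi_{m(a)}(x_a+\ell_aw)-x_{a'}}{\ell_{a'}},$$
$$u_a(w)=\chi(w)\exp\Big(\int_0^{m(a)}\mathbf 1_{\{i_a+u\ge s\}}\,g(\Phi_u(x_a+\ell_aw))\,du\Big).$$
At initial vertices, multiply $u_a$ by $\ell_a^d\rho(x_a+\ell_aw)$.

By Lemma 5.5, the exponential factor is holomorphic and bounded by $e^t$ on $Q^+$. The same lemma shows that $f_e$ is holomorphic for $|w|\le c/(\varepsilon t)$, with $|f_e(w)-f_e(0)|\le Ct|w|$ there. Also $|f_e(0)|\le Ct$. This gives (N1) and (N2). Cauchy's estimate gives
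$$\|Df_e(0)\|\le Ct,\qquad\|Df_e(w)-Df_e(0)\|\le C\varepsilon t^2\quad(w\in Q^+). \tag{5.4}$$

For $w\in Q$, the numbers $\chi(f_e(w))$ sum to one over the edges leaving $a$. Backward induction in (4.1) shows that, at each noninitial vertex,
$$W_a(w)=\chi(w)\exp\Big(\int_{\max(s,i_a)}^tg(\Phi_{u-i_a}(x_a+\ell_aw))\,du\Big).$$
At initial vertices the same formula holds with the extra factor $\ell_a^d\rho(x_a+\ell_aw)$. Hence the value of the network is $Z(s,t;g)$.

**Step 3: Shadowing.** Fix a frame at each $x_a$, and put
$$H_a=\frac{\ell_a}{\varepsilon r(x_a)}H(x_a).$$
These maps and their inverses are uniformly bounded, by (5.2). For an edge $e:a\to a'$,
$$H_{a'}Df_e(0)H_a^{-1}=\frac{r(\hat x)}{r(x_{a'})}H(x_{a'})A_m(x_a)H(x_a)^{-1}.$$
There is a frame at $\hat x$ within $O((\varepsilon t)^\alpha)$ of $H(x_{a'})$. Together with (5.4), this yields
$$H_{a'}Df_e(w)H_a^{-1}=T_e+O(t(\varepsilon t)^\alpha)\qquad(w\in Q^+). \tag{5.5}$$
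Here $T_e$ is a constant matrix of the form (5.1), with $\|\Sigma\|\le\frac12$, $|\beta|\ge2$ and $\|T_e\|\le Ct$.

Take a path with vertices $a_0,\dots,a_n$, so that $n\le t$, and take $y_j\in Q$. We solve
$$\tilde v_j-T_{e_j}\tilde v_{j-1}=H_{a_j}y_j$$
one component at a time. Solve for the third component backwards, starting from zero at $j=n$. It is $O(1)$ because $|\beta|\ge2$. Then solve for the first two components forwards, starting from zero at $j=0$. The first is $O(t)$ because $\|\Sigma\|\le\frac12$. The second is a sum of at most $t$ terms of size $O(t)$.

Thus $v_j=H_{a_j}^{-1}\tilde v_j$ is $O(t^2)$. By (5.5), the error in (N3) is at most $Ct^3(\varepsilon t)^\alpha=Cc_0^\alpha$. This is less than $\frac12$ for small $c_0$.

**Step 4: The cost.** The flow, its derivative and the integrals of $g$ along orbits are computable in polynomial time by Taylor's method. Indeed, the orbits are bounded, so steps of a fixed length can be used, and errors grow by at most $e^{Ct}$. Since $r\ge e^{-Ct}$ at all points involved, the approximations in Step 1 need only polynomially many digits. The graph is listed by exploring it from the initial vertices. Theorem 4.2 now applies with $\Gamma$ polynomial in $t$ and the size of $g$. ∎

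### 5.3 The proof of Theorem 5.2

The Lorenz attractor is singular hyperbolic [25, 22], so (D1) and (D2) hold near it. We verify Hypothesis 2.2 with $q=1$ and $\nu=\mu$. The second inequality is the exponential mixing theorem of Araújo and Melbourne [1]. We deduce the first from the model used in their proof ([1, Section 4], building on [3, 2]), which has the following properties.

There is a $\mathcal C^{1+\alpha}$ embedded rectangle $\iota(y,\zeta)$, transverse to the flow, whose fibres $y=\text{const}$ lie in strong stable leaves. There are an expanding interval map $F$ and a roof function $R\ge c$ such that $\Phi_{R(y)}$ sends the fibre over $y$ into the fibre over $Fy$. The suspension semiflow $F_t$ on $\{(y,u):0\le u\le R(y)\}$ preserves a probability $\bar\mu$, whose density is a Hölder function of $y$ bounded away from zero. The measure $\mu$ is the image, under $(y,\zeta,u)\mapsto\Phi_u\iota(y,\zeta)$, of a measure that projects to $\bar\mu$. Finally, by [1, Theorem 2.1],
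$$|\bar\mu(v\cdot w\circ F_t)-\bar\mu(v)\bar\mu(w)|\le Ce^{-ct}\|v\|_{\alpha,2}\|w\|_\infty, \tag{5.6}$$
where $\|v\|_{\alpha,2}$ is the sum of the Hölder norms in $y$ of $v$, $\partial_uv$ and $\partial_u^2v$.

Choose an ensemble $\rho$ in a small rational cube inside both $\operatorname{int}U$ and the interior of a short flow box over the rectangle. The fibres are tangent to $E$, so $X\notin E$ on this cube. In the coordinates $(y,\zeta,u)$, the density of $\rho\,dx$ and its derivatives in $u$ are Hölder. Integrating out $\zeta$ therefore gives a probability $v\,d\bar\mu$ with $\|v\|_{\alpha,2}<\infty$.

Given a Lipschitz function $\varphi$ and $t>0$, fix $\zeta_0$ and put $w(y,u)=\varphi(\Phi_{t+u}\iota(y,\zeta_0))$. Exponential contraction of the fibres gives
$$\int\varphi\circ\Phi_{2t}\,\rho\,dx=\bar\mu(v\cdot w\circ F_t)+O(e^{-ct}\|\varphi\|_{\rm Lip}),$$
$$\mu(\varphi)=\mu(\varphi\circ\Phi_t)=\bar\mu(w)+O(e^{-ct}\|\varphi\|_{\rm Lip}).$$
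Now (5.6) proves the first inequality of Hypothesis 2.2. The theorem follows from Theorem 5.1 and Proposition 2.3. ∎

## 6 Approximating the statistical data of logistic maps

Let $f(x)=\omega x(1-x)$. As in [23], computation is *relative to $\omega$*: the machine may read the binary digits of $\omega$, at unit cost per digit.

**Theorem 6.1.**

1. *For every $\omega\in(1,4)$, every ensemble supported in $(0,1)$ and normalised $g$, the integral $Z(s,t;g)$ is computable relative to $\omega$ in time polynomial in $t$, $p$ and the size of $g$.*
2. *For Lebesgue almost every $\omega\in(0,4)$ and every observable $g$, the mean $\mu(g)$ under the physical measure and the variance $\sigma^2(g)$ are computable relative to $\omega$ in time polynomial in $p$ and the size of $g$.*

*Proof.* (1) Choose $U=[\eta,1-\eta]$ with both $f(U)$ and $\operatorname{supp}\rho$ in its interior. Put
$$r(x)=|x-\tfrac12|,\qquad\varepsilon=c_0/t,\qquad\delta=c_05^{-t},$$
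with $c_0$ small. Vertices are again triples $(\ell,x,i)$ representing lattice boxes. The initial vertices are the boxes at time zero that meet a fixed rational interval in $\operatorname{int}U$ containing $\operatorname{supp}\rho$, all of one size $\ell\in[\varepsilon/2,\varepsilon]$.

For a vertex $(\ell,x,i)$, write $x_j=f^j(x)$ and $\ell_j=\ell|(f^j)'(x)|$. For $j=0,1,\dots$ apply the following tests in order, and let $m$ be the first index at which one succeeds.

- If $j=t-i$ or $\ell_j\le\delta$, the vertex is terminal.
- If $\ell_j\ge\varepsilon r(x_j)$, choose a power of two $\ell'\in[\ell_j/12,\ell_j/4]$. Join the vertex to every $(\ell',x',i+j)$ with $x'$ within $20\ell'$ of an $\ell'$-approximation of $x_j$.

The inequalities need only be decided up to a factor of two, which takes $O(t)$ digits. The graph has no cycles, since each edge either advances time or decreases $\ell$.

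We first control distortion. Put $\xi_j=f^j(x+\ell w)-x_j$ for $w\in Q^+$. Then
$$\xi_{j+1}=f'(x_j)\xi_j\Big(1+\frac{\xi_j}{2x_j-1}\Big),\qquad\frac{f'(x_j+\xi_j)}{f'(x_j)}=1+\frac{\xi_j}{x_j-1/2}.$$
For $j<m$ we have $\ell_j\le2\varepsilon r(x_j)$. Induction therefore gives, for $j\le m$,
$$|\xi_j|\le4\ell_j,\qquad(f^j)'(x+\ell w)=(f^j)'(x)(1+O(\varepsilon t)). \tag{6.1}$$

Since $|f'|\le4$ on $U$, we have $\ell_j\le4\varepsilon$ for $j\le m$, and every vertex has $\ell\le\varepsilon$. Along consecutive edges with $m=0$ the sizes decrease geometrically. So every centre lies within $O(\varepsilon)$ of $f(U)$ or of the initial interval, and hence in $U$. If a vertex is terminal because $\ell_m\le2\delta$, the remaining complex iterates stay within $1/8$ of the real orbit, since $|f'|\le5$ at that distance.

Every vertex satisfies $\ell\ge\delta/C$ and $r(x)\le C\ell/\varepsilon$. There are thus $O(t)$ sizes, and $O(1/\varepsilon)$ vertices for each size and time. The graph has $O(t^3)$ vertices.

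Define $f_e$ and $u_a$ as in Step 2 of Section 5.2, with sums in place of integrals. At terminal vertices the sum runs over all the remaining time. By (6.1) and the preceding bounds, (N1) and (N2) hold, and the successors of a vertex include every box that meets its image. The value of the network is therefore $Z(s,t;g)$.

Finally, (6.1) gives $f_e'=\beta_e(1+O(\varepsilon t))$ on $Q^+$, for real constants with $4\le|\beta_e|\le12$. Along a path set $v_n=0$ and $v_{j-1}=(v_j-y_j)/\beta_{e_j}$. Then $|v_j|\le1$, and (N3) holds for small $c_0$. Theorem 4.2 proves (1).

(2) For $\omega\le1$ the physical measure is the point mass at zero. By Avila and Moreira [5], almost every other parameter either has a hyperbolic attracting cycle or satisfies the Collet–Eckmann condition.

In the first case, let $q$ be the period and let $\nu$ be the point mass at a point of the cycle. Hypothesis 2.2 holds for any ensemble supported close to that point.

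In the second case, $f$ has a full-branch induced Markov map on an interval $\Delta$, with bounded distortion and exponentially decaying return times [10]. Let $q$ be the greatest common divisor of the return times. Young's theorems [27, Theorems 2 and 3], applied to $f^q$, give exponential convergence to equilibrium for Hölder densities on $\Delta$, and exponential decay of correlations. This is Hypothesis 2.2 for any ensemble supported in $\Delta$.

In both cases, (1) and Proposition 2.3 complete the proof. ∎

By the examples in [23], "almost every" cannot be replaced in (2) by "every parameter with a physical measure". Part (1) shows that the obstruction lies entirely in the limit $t\to\infty$.

## A Proofs for Section 5

*The proof of Lemma 5.3.* The Hölder estimate is a version of a classical argument of Brin [6]. Fix $x,y\in U$ and $j\ge1$. The gap between subspaces of equal dimension is symmetric, so we may assume that $\|S_j(x)\|\le\|S_j(y)\|$. Let $v\in E(x)$ be a unit vector, with component $v^\perp$ in $E(y)^\perp$. Then
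$$|D_j(y)v^\perp|\le|D\Phi_j(y)v|\le\|S_j(y)\|+e^{Cj}|x-y| .$$
By (D2), $|v^\perp|\le Ce^{-\lambda j}+e^{Cj}|x-y|$. Taking $j$ to be a small multiple of $\log(1/|x-y|)$ proves Hölder continuity.

Next put $M_j=B_jD_j^{-1}$. The cocycle identity gives
$$M_{j+1}(x)=M_j(\Phi_1x)+S_j(\Phi_1x)M_1(x)D_j(\Phi_1x)^{-1}. \tag{A.1}$$
By (D2) the last term is $O(e^{-\lambda j})$, so $\|M_j\|\le C_1$ for all $j$. Applying $D\Phi_j(x)$ to $X(x)$ now gives
$$\kappa(\Phi_jx)\le\|S_j\|\,\|D_j^{-1}\|\,\kappa(x)+\|M_j\| . \qquad∎$$

*The proof of Lemma 5.4.* The form (5.1) expresses the invariance of $E$ and the fact that $A_j$ sends $X/r$ to $X/r$. Up to bounded changes of basis, the lower right $2\times2$ block is $r(x)D_j(x)/r(\Phi_jx)$. The inverse of this block has eigenvalues $1$ and $1/\beta_j$. Hence (D2) implies
$$\|\Sigma_j\|\le Ce^{-\lambda j}\min(1,|\beta_j|).$$

The map $\psi_j$ is the map induced by $A_j$ modulo $X$. Up to bounded changes of basis it is $\begin{pmatrix}\Sigma_j&\gamma_j\\0&\beta_j\end{pmatrix}$, where $\gamma_j$ is the upper right entry of (5.1). The argument of (A.1), applied to this triangular cocycle, gives $|\gamma_j|\le C|\beta_j|$. Thus $b_j$ and $|\beta_j|$ are comparable. ∎

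*The proof of Lemma 5.5.* Write $x_j=\Phi_jx$, $r_j=r(x_j)$ and $b_j=b_j(x)$. Since $|\beta_j|$ is multiplicative, Lemma 5.4 gives
$$\|\psi_{j-i}(x_i)\|\le Cb_j/b_i,\qquad b_{i+1}\ge b_i/C. \tag{A.2}$$

The rescaled fields $\xi\mapsto X(x_j+r_j\xi)/r_j$ are polynomials with uniformly bounded coefficients, and have length one at $\xi=0$. For complex $\tau$, and $\eta$ in the complexification of $X(x_j)^\perp$, put
$$\Psi_j(\tau,\eta)=\Phi_\tau(x_j+r_j\eta).$$
By the inverse function theorem, the maps $(\Psi_j-x_j)/r_j$ are biholomorphic on neighbourhoods of zero of uniform size, with uniform bounds. Since $r_{j+1}$ is comparable to $r_j$, and $\Phi_1$ commutes with the flow,
$$\Phi_1\Psi_j(\tau,\eta)=\Psi_{j+1}(\tau+h_j(\eta),\,p_j(\eta))$$
on such a neighbourhood. Here, uniformly in $j$,
$$h_j(\eta)=O(|\eta|),\qquad p_j(\eta)=\psi_1(x_j)\eta+O(|\eta|^2).$$

Let $(\tau_j,\eta_j)$ be the coordinates of $\Phi_j(x+r_0\xi)$, for as long as this orbit remains in the charts. Then $|\tau_0|+|\eta_0|\le C|\xi|$. Variation of constants and (A.2) give
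$$|\eta_j|\le b_j|\eta_0|+C\sum_{i<j}\frac{b_j}{b_{i+1}}|\eta_i|^2 .$$
With $\theta_j=|\eta_j|/b_j$, and using $b_i\le L'$, this becomes
$$\theta_j\le|\eta_0|+CL'\sum_{i<j}\theta_i^2 .$$
If $4CL'm|\eta_0|\le1$, induction gives $\theta_j\le2|\eta_0|$ for $j\le m$. Consequently
$$|\eta_j|\le2L'|\eta_0|,\qquad|\tau_j|\le|\tau_0|+C\sum_{i<j}|\eta_i|\le Cm|\xi| .$$
For $|\xi|\le c/m$ with $c$ small, these bounds keep the orbit inside the charts up to time $m$. This proves the estimate at integer times, and Gronwall's inequality gives it at the times in between. ∎
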